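\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[letterpaper,hmargin=1.35in,vmargin=1.22in]{geometry}
\usepackage{natbib}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{eg}[defn]{Example}

\newcommand{\define}[1]{\textbf{\boldmath{#1}}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Tel}{\mathsf{Tel}}
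\newcommand{\cell}{\mathsf{c}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\colim}{\operatorname{\mathsf{colim}}}
\newcommand{\const}[1]{\underline{#1}}
\newcommand{\trunc}[2]{\Vert #2\Vert_{#1}}

\begin{document}

\title{Fracture Squares for Untruncated Nilpotent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the problem, posed by Scoccola, of removing the truncation hypothesis from the fracture theorem for nilpotent types.
The unrestricted statement is equivalent to Whitehead's principle.
In sheaves on the Hilbert cube it fails even for a nilpotent type that is the limit of its Postnikov tower.
On the other hand, we prove it constructively for all nilpotent types that satisfy an Engel condition.
This class contains the simply connected types, the truncated nilpotent types and the connected H-spaces, and under Whitehead's principle it contains every nilpotent type.
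\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A nilpotent space can be recovered from its localizations away from two disjoint sets of primes, as their pullback over the localization away from both sets.
This fracture theorem is one of the main reasons to localize spaces \citep{BK,HMR,MP}.
Its classical proof works one homotopy group at a time and ends with an appeal to Whitehead's theorem.

In Homotopy Type Theory that last step is not available.
Building on the localization theory of \citet{CORS}, \citet{Sco} proved two fracture theorems without it: one for simply connected types, and one for truncated nilpotent types.
He left open whether the truncation hypothesis can be removed \citep[Section~5.2]{Sco}.
The difficulty is that nilpotency only constrains the action of the fundamental group on the homotopy groups, and these need not see all of a type.

In this paper we answer the question and prove a common generalization of the two theorems.
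We call a type $X$ \emph{Engel} if, for every loop $g$, the sequential colimit of $\Omega X$ along the commutator map $a\mapsto g^{-1}aga^{-1}$ is contractible.
In Section~\ref{sec:cellular} we study the families over a wedge of circles that can be built from constant families by colimits, and we relate them to this condition (Proposition~\ref{prop:criterion}).
In Section~\ref{sec:localization} we show that localization preserves the fibers of a family with $3$-connected fibers whose monodromy is of this kind (Theorem~\ref{thm:fibers}).
Section~\ref{sec:fracture} contains the three main results.
First, the fracture square of every nilpotent Engel type is a pullback (Theorem~\ref{thm:fracture}).
Simply connected types, truncated nilpotent types and connected H-spaces are all Engel, and so is every nilpotent type if Whitehead's principle holds.
Second, for any one pair of nontrivial coprime sets of numbers, the fracture theorem for all nilpotent types is \emph{equivalent} to Whitehead's principle (Theorem~\ref{thm:whitehead}).
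Third, the truncation hypothesis cannot even be weakened to convergence of the Postnikov tower (Theorem~\ref{thm:cube}).

Localization of nilpotent sheaves has also been studied directly.
\citet{AFH} treat simplicial presheaves on sites with enough points, where Whitehead's theorem holds.
\citet{Mat} constructs arithmetic squares, which involve completions, under a finite-dimensionality hypothesis on the $\infty$-topos, and for truncated sheaves when there are enough points.
Our positive results make no assumption of this kind.

Several of the ideas we use have classical models.
Theorem~\ref{thm:fibers} plays the role of the fiber lemma for nilpotent actions of \citet[Chapter~II]{BK}.
Cellular approximation is adapted from \citet{Far}; for its relation to nilpotent actions in the stable setting, see \citet{Sha}.
Theorem~\ref{thm:loops} is an analogue of Farjoun's theorem on loop spaces of cellular spaces, and we follow \citet{CORS} in using a univalent universe in place of a delooping machine.
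The invertibility of norm elements on the homotopy groups of a local space is due to \citet{CP}.

\subsection{Conventions and Background}
Our type theory is that of \citep{HoTT}, with universes closed under higher inductive types.
We use neither excluded middle nor choice, except in Section~\ref{sec:cube}, which is an argument about a particular model.
Paths are concatenated from left to right.
\define{Whitehead's principle} says that every $\infty$-connected type in the universe $\UU$ is contractible.
We often use that a map of pointed, connected types is an equivalence if it is one on loop spaces.
We also use that sequential colimits commute with pullbacks, finite products, loop spaces and homotopy groups, and preserve $n$-connectedness \citep{SDR}.

A connected type is \define{nilpotent} if, merely, its fundamental group has a finite central series and each higher homotopy group has a finite filtration by subactions with trivial quotient actions \citep[Section~2]{Sco}.
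Truncations of nilpotent types are nilpotent.

For $k\geq 1$, let $d_k:\Sone\to\Sone$ be the pointed map of degree $k$.
A type $Z$ is \define{$k$-local} if precomposition with $d_k$ is a self-equivalence of $\Sone\to Z$, that is, if the $k$-th power map of every loop space of $Z$ is an equivalence.
The letters $R$ and $S$ denote sequences of positive integers, and $Z$ is \define{$S$-local} if it is $k$-local for every value $k$ of $S$.
The $S$-local types form a reflective subuniverse, so they are closed under pullbacks and dependent products \citep{RSS}.
We write $\eta:X\to L_SX$ for the unit, and we need two further facts.
\begin{enumerate}
\item[(L1)] If a family over $L_SB$ has $S$-local total space, then restricting its sections along $\eta$ is an equivalence \citep[Proposition~2.8]{CORS}.
\item[(L2)] For $n\geq1$, $L_S$ preserves $n$-connectedness \citep[Corollary~4.14 and Theorem~4.25]{CORS}.
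\end{enumerate}

Whenever $R$ and $S$ appear together, every value of $R$ is assumed to be coprime to every value of $S$, and $T$ denotes their pointwise product.
Since power maps commute, a type is $T$-local if and only if it is $R$-local and $S$-local.
So every type $X$ has a \define{fracture square}
\[
\begin{tikzcd}
X \ar[r]\ar[d] & L_SX \ar[d]\\
L_RX \ar[r] & L_TX.
\end{tikzcd}
\]
By the universal property of localization, this square is natural in $X$, and it is characterized by the fact that the three maps out of $X$ are localizations.

\begin{thm}[{\citealp[Theorems~5.4 and~5.6]{Sco}}]\label{thm:known}
The fracture square of $X$ is a pullback if $X$ is simply connected, or if $X$ is truncated and nilpotent.
\end{thm}

\section{Cellular families}\label{sec:cellular}

This section develops a substitute for filtering a nilpotent action by trivial actions, one that does not refer to homotopy groups.
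In Section~\ref{sec:approx} we define cellular families and construct cellular approximations.
In Section~\ref{sec:loops} we prove that cellularity passes to loop spaces.
Section~\ref{sec:circle} gives a criterion for cellularity over the circle, and Section~\ref{sec:nilp} reduces the case of a nilpotent group of self-equivalences to that criterion.

\subsection{Cellular approximation}\label{sec:approx}

For a type $V$, a \define{$V$-type} is a family $A:V\to\UU$. We write
\[
\Hom(A,B)\defeq\prod_{v:V}\big(A(v)\to B(v)\big),\qquad \Gamma A\defeq\prod_{v:V}A(v).
\]
A pointing of $A$ is an element of $\Gamma A$.
Limits, colimits, loop spaces, connectedness and localization of $V$-types are understood pointwise.
The constant family at a type $K$ is denoted by $\const K$, so that $\Hom(\const K,A)\simeq(K\to\Gamma A)$.
For $f:V'\to V$, the restriction $f^*A\defeq A\circ f$ has a right adjoint $f_*$, given by dependent products over the fibers of $f$, and $\Gamma f_*A\simeq\Gamma A$.

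Let $W_m$ be the wedge of $m$ circles, with base point $\ast$ and loops $\ell_1,\dots,\ell_m$.
The letter $W$ always denotes such a wedge.
By univalence, a $W_m$-type amounts to an underlying type $A_\ast$ with self-equivalences $g_1,\dots,g_m$, and
\begin{equation}\label{eq:sections}
\Gamma A\simeq\sum_{x:A_\ast}\prod_{i=1}^m\,(g_i(x)=x).
\end{equation}
Thus $\Gamma$ commutes with sequential colimits of $W$-types, as well as with fibers and loop spaces.
Moreover, if $A$ is $(n+1)$-connected, then $\Gamma A$ is $n$-connected.
In particular, a connected $W$-type is merely pointed.

\begin{defn}
A map $f:A\to B$ of $W$-types is a \define{$\Gamma$-equivalence} if $\Gamma f$ is an equivalence.
A $W$-type $C$ is \define{cellular} if $\Hom(C,A)\to\Hom(C,B)$ is an equivalence for every $\Gamma$-equivalence $A\to B$.
\end{defn}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Constant $W$-types are cellular. Cellular $W$-types are closed under retracts, pushouts and sequential colimits.
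\item A $\Gamma$-equivalence with cellular codomain has a section. If its domain is also cellular, it is an equivalence.
\item Let $C$ be cellular, and let $M(w,x)$ be a family of types indexed by $w:W$ and $x:C(w)$. If $\prod_w M(w,s(w))$ is contractible for every $s:\Gamma C$, then $\prod_w\prod_x M(w,x)$ is contractible.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\Hom(\const K,A)\simeq(K\to\Gamma A)$ and $\Hom(-,A)$ turns colimits into limits.
For (2), the identity lifts along the $\Gamma$-equivalence $f$ to a section $\sigma$.
If the domain is cellular, then $f\sigma f=f$ implies $\sigma f=\id$.
In (3), the projection $\sum_x M(-,x)\to C$ is a $\Gamma$-equivalence, so its type of sections is contractible.
\end{proof}

Given a $W$-type $A$, we construct maps $\varepsilon_j:C_j\to A$.
Let $C_0\defeq\const{\Gamma A}$, and let $\varepsilon_0$ be evaluation.
Let $C_{j+1}$ be the pushout of
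\begin{equation}\label{eq:cells}
C_j\longleftarrow\const{\Gamma C_j}\xrightarrow{\ \Gamma\varepsilon_j\ }\const{\Gamma A},
\end{equation}
where the left map is evaluation, and let $\varepsilon_{j+1}$ be induced by $\varepsilon_j$ and $\varepsilon_0$.
In the colimit we get a map $\varepsilon:\cell A\defeq\colim_jC_j\to A$.

\begin{prop}\label{prop:approx}
The $W$-type $\cell A$ is cellular and $\varepsilon$ is a $\Gamma$-equivalence.
If $A$ is $(n+1)$-connected, with $n\geq 0$, then $\cell A$ and all the $C_j$ are $n$-connected.
\end{prop}
\begin{proof}
Cellularity follows from Lemma~\ref{lem:basic}(1).
The inclusion $\const{\Gamma A}\to C_{j+1}$ corresponds to a map $s_j:\Gamma A\to\Gamma C_{j+1}$.
The composite $\Gamma\varepsilon_{j+1}\circ s_j$ is the identity, and $s_j\circ\Gamma\varepsilon_j$ is the transition map.
So the colimit of
\[
\Gamma C_0\to\Gamma A\to\Gamma C_1\to\Gamma A\to\cdots
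\]
is both $\Gamma A$ and $\colim_j\Gamma C_j\simeq\Gamma\cell A$.
Hence $\Gamma A\to\Gamma C_1\to\Gamma\cell A$ is an equivalence.
It is a section of $\Gamma\varepsilon$, so $\Gamma\varepsilon$ is an equivalence too.

If $A$ is $(n+1)$-connected, then $\Gamma A$ is $n$-connected.
If $C_j$ is $n$-connected, then $\Gamma C_j$ is $(n-1)$-connected, and a pushout of two $n$-connected types under an $(n-1)$-connected type is $n$-connected.
The last claim follows by induction.
\end{proof}

\begin{cor}\label{cor:cells}
A $W$-type $C$ is cellular if and only if $\varepsilon:\cell C\to C$ is an equivalence.
In that case, $C$ has the defining lifting property for $\Gamma$-equivalences in any universe, and $f^*C$ is cellular for every map $f:W'\to W$ of wedges of circles.
\end{cor}
\begin{proof}
The first claim follows from Lemma~\ref{lem:basic}(2).
The others hold because $\cell C$ is built from constant families by pushouts and a sequential colimit, all of which are preserved by $f^*$.
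\end{proof}

\begin{lem}\label{lem:extension}
Let $E\to B$ be a map of $W$-types, where $B$ is pointed, simply connected and cellular.
If the fiber over the pointing is cellular, then so is $E$.
\end{lem}
\begin{proof}
Let $h:N\to N'$ be a $\Gamma$-equivalence and let $f:E\to N'$.
For $x:B(w)$, let $M(w,x)$ be the type of lifts along $h$ of the restriction of $f$ to the fiber over $x$.
Since $\Gamma B$ is connected, the fiber of $E\to B$ over any $s:\Gamma B$ is cellular, so $\prod_wM(w,s(w))$ is contractible.
By Lemma~\ref{lem:basic}(3), the type of lifts of $f$ is contractible.
\end{proof}

\subsection{Loop spaces}\label{sec:loops}

The next theorem allows us to test a property of a cellular family on its loop space, where we can multiply.

\begin{thm}\label{thm:loops}
If $C$ is a pointed, $2$-connected, cellular $W$-type, then $\Omega C$ is cellular.
\end{thm}
\begin{proof}
Let $s:\Gamma C$ be the pointing, and let $\Phi(w,p)$ be the fiber of $\varepsilon:\cell\Omega C\to\Omega C$ over $p:\Omega C(w)$.
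We will show that $\Phi$ has a section.
Then $\Omega C$ is a retract of $\cell\Omega C$, and so it is cellular.

Consider the large $W$-types
\[
K(w)\defeq\big(\Omega C(w)\to\UU\big),\qquad E(w)\defeq\sum_{x:C(w)}\big((s(w)=x)\to\UU\big),
\]
pointed by $\Phi$ and $(s,\Phi)$.
They form a fiber sequence $K\to E\to C$.
Let $\widetilde K$ and $\widetilde E$ be the fibers of $K\to\trunc1K$ and $E\to\trunc1E$.
The fibers of $K\to E$ are identity types of $C$, which are simply connected, so $\trunc1K\simeq\trunc1E$.
It follows that the fiber of the projection $q:\widetilde E\to C$ over $s$ is $\widetilde K$.

We claim that $\Gamma\widetilde K$ is contractible.
It is connected, since $\widetilde K$ is simply connected.
The map $\Omega\widetilde K\to\Omega K$ is an embedding, so $\Omega\Gamma\widetilde K$ embeds into $\Omega(\Gamma K,\Phi)$.
By univalence, the latter is the type of self-equivalences of $\cell\Omega C$ over $\Omega C$.
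Since $\cell\Omega C$ is cellular and $\varepsilon$ is a $\Gamma$-equivalence, the type of all self-maps of $\cell\Omega C$ over $\Omega C$ is contractible.
This proves the claim.

As $\Gamma C$ is connected, the claim implies that $q$ is a $\Gamma$-equivalence.
So $q$ has a section, by Corollary~\ref{cor:cells} and Lemma~\ref{lem:basic}(2).
The section provides a family
\[
\sigma:\prod_{w:W}\prod_{x:C(w)}\big((s(w)=x)\to\UU\big)
\]
whose restriction along $s$ lies in the image of $\Gamma\widetilde K\to\Gamma K$, and is therefore equal to $\Phi$.
Path induction on $(x,p)$ gives $\sigma(w,x,p)=\sigma(w,s(w),\refl)$ for all $w$, $x$ and $p$.
Hence $\Phi(w,p)\simeq\Phi(w,\refl)$ for all $w$ and $p$.
Finally, $\prod_w\Phi(w,\refl)$ is a fiber of the equivalence $\Gamma\varepsilon$, so it has an element, and thus $\Phi$ has a section.
\end{proof}

\subsection{Families over the circle}\label{sec:circle}

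Circle induction gives loops $\ell_z:z=z$ for $z:\Sone$, with $\ell_\ast$ the generating loop.
Transport along $\ell_z$ defines a self-map $u$ of every $\Sone$-type, which on the underlying type is the monodromy.
Applying a section to $\ell_z$ shows that
\begin{equation}\label{eq:u}
\Gamma u\sim\id.
\end{equation}

\begin{defn}
For a pointed $\Sone$-type $Y$, define $\delta:\Omega Y\to\Omega Y$ by $\delta(a)\defeq u(a)\cdot a^{-1}$.
The \define{telescope} of $Y$ is the pointed $\Sone$-type
\[
\Tel(Y)\defeq\colim\big(\Omega Y\xrightarrow{\delta}\Omega Y\xrightarrow{\delta}\cdots\big).
\]
\end{defn}

Transport, concatenation and inversion in a $\Sigma$-type are computed componentwise.
So, for a fiber sequence $\Phi\to C\to Y$ of pointed $\Sone$-types, the maps $\delta$ of $C$ and $Y$ induce the map $\delta$ of $\Phi$ on the fiber $\Omega\Phi$.
Passing to colimits, we obtain a fiber sequence
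\begin{equation}\label{eq:tel}
\Tel(\Phi)\to\Tel(C)\to\Tel(Y).
\end{equation}

\begin{prop}\label{prop:criterion}
A pointed, $3$-connected $\Sone$-type $Y$ is cellular if and only if $\Tel(Y)$ is contractible.
\end{prop}
\begin{proof}
First let $C$ be pointed, $2$-connected and cellular.
By Theorem~\ref{thm:loops}, $\Tel(C)$ is cellular.
By \eqref{eq:u}, $\Gamma\delta$ is null-homotopic, so $\Gamma\Tel(C)$ is contractible.
Thus $\Tel(C)\to\const\unit$ is a $\Gamma$-equivalence between cellular families, and $\Tel(C)$ is contractible.
This proves one implication.

Now assume that $\Tel(Y)$ is contractible.
Point $\cell Y$ by lifting the pointing of $Y$, and let $\Phi$ be the fiber of $\varepsilon:\cell Y\to Y$.
Since $\cell Y$ is $2$-connected, $\Phi$ is simply connected.
Also $\Tel(\cell Y)$ is contractible by the first paragraph, so $\Tel(\Phi)$ is contractible by \eqref{eq:tel}.
By \eqref{eq:sections}, the fiber of $\delta:\Omega\Phi_\ast\to\Omega\Phi_\ast$ over $\refl$ is $\Omega\Gamma\Phi$, which is contractible because $\varepsilon$ is a $\Gamma$-equivalence.
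As $\Omega\Phi_\ast$ is connected, $\delta$ is an equivalence, and so $\Omega\Phi\simeq\Tel(\Phi)$ is contractible.
Hence $\Phi$ is contractible and $\varepsilon$ is an equivalence.
\end{proof}

\subsection{Nilpotent groups of self-equivalences}\label{sec:nilp}

For a type $F$, let $G_F\defeq\pi_1(\UU,F)$ be the group of homotopy classes of self-equivalences of $F$.

\begin{defn}
A list $(g_1,\dots,g_m)$ in $G_F$ is \define{cellular} if the $W_m$-type determined by a choice of representatives is cellular.
An element is cellular if it is so as a list of length one.
A subgroup of $G_F$ is \define{cellular} if every finite list of its elements is cellular.
\end{defn}

The choice of representatives is immaterial, since cellularity is a mere proposition.
By Corollary~\ref{cor:cells}, any list of words in the entries of a cellular list is cellular.

\begin{lem}\label{lem:triangular}
Let $F$ be $3$-connected, and let $(a_1,\dots,a_m)$ and $b$ be cellular in $G_F$.
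Suppose that $b^{-1}a_ib=a_i\,w_i(a_1,\dots,a_{i-1})$ for $1\leq i\leq m$, where the $w_i$ are words.
Then $(a_1,\dots,a_m,b)$ is cellular.
\end{lem}
\begin{proof}
Define a pointed map $\psi:W_m\to W_m$ by $\ell_i\mapsto\ell_i\cdot w_i(\ell_1,\dots,\ell_{i-1})$.
By induction on $i$, it restricts to a self-equivalence of each $W_i$.
Let $p_i:V_i\to\Sone$ be the mapping torus of this restriction, and put $V\defeq V_m$ and $p\defeq p_m$.
Then $V_0=\Sone$, and $V$ is obtained from $W_{m+1}$ by attaching $2$-cells that impose the relations in the statement.
Write $\iota:W_{m+1}\to V$ for the inclusion.
We may therefore assume given a $V$-type $A$ such that $\iota^*A$ is the family of the list $(a_1,\dots,a_m,b)$.

We first prove the following claim: \emph{if $D$ is a $2$-connected $V$-type whose restriction to $V_0$ is cellular, then $p_*D$ is cellular.}
Let $D_i\defeq(p_i)_*(D|_{V_i})$.
These $\Sone$-types are simply connected, by \eqref{eq:sections}.
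In particular, we may assume that $D$ has a section $s$.
Consider the fiber over $s$ of the restriction map $D_i\to D_{i-1}$.
Its underlying type consists of the sections $f$ of $D$ over $W_i$ with an identification with $s$ over $W_{i-1}$.
Writing $f(\ell)$ for the dependent path of $f$ over $\ell$, this type is equivalent to $\Omega (D_0)_\ast$ by
\[
f\mapsto f(\ell_i)\cdot s(\ell_i)^{-1}.
\]
Since $f$ and $s$ are identified over the loop $w_i$, replacing $\ell_i$ by $\psi(\ell_i)=\ell_i\cdot w_i$ does not change this map.
So it carries the monodromy of the fiber to that of $\Omega D_0$.
The fiber is thus equivalent to $\Omega D_0$, which is cellular by Theorem~\ref{thm:loops}.
The claim follows from Lemma~\ref{lem:extension}, by induction on $i$.

Now carry out the construction \eqref{eq:cells} over each fiber of $p$.
This gives $V$-types $C_j$, where $C_0=p^*p_*A$ and $C_{j+1}$ is the pushout of
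\[
C_j\longleftarrow p^*p_*C_j\longrightarrow p^*p_*A.
\]
They are $2$-connected by Proposition~\ref{prop:approx}.
Their colimit is $A$, because $(a_1,\dots,a_m)$ is cellular.
As $b$ is cellular, the claim shows that $p_*A$ is cellular, and hence so is its restriction $\iota^*C_0=(p\iota)^*p_*A$.
If $\iota^*C_j$ is cellular, then so is its restriction to the last circle $V_0$.
By the claim, $p_*C_j$ is cellular, and therefore so is the pushout $\iota^*C_{j+1}$.
It follows that $\iota^*A$ is cellular.
\end{proof}

\begin{prop}\label{prop:nilpotent}
Let $F$ be $3$-connected.
A nilpotent subgroup of $G_F$ all of whose elements are cellular is a cellular subgroup.
\end{prop}
\begin{proof}
Let $h_1,\dots,h_r$ lie in the subgroup, and let $c\geq1$ bound its nilpotency class.
List the iterated commutators of length at most $c$ in $h_1,\dots,h_r$ as $z_1,\dots,z_n$, in order of decreasing length.
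Those of length greater than $l$ generate the $(l+1)$-st term of the lower central series of $\langle h_1,\dots,h_r\rangle$.
So $z_i^{-1}z_j^{-1}z_iz_j$ is a word in $z_1,\dots,z_{i-1}$, for all $i$ and $j$.
By Lemma~\ref{lem:triangular} and induction on $j$, each list $(z_1,\dots,z_j)$ is cellular.
The elements $h_1,\dots,h_r$ occur in the last of these lists.
\end{proof}

\section{Localization}\label{sec:localization}

The goal of this section is Theorem~\ref{thm:fibers}, which says that $L_S$ preserves the fibers of a family with cellular monodromy.
We have to extend such a family over the localization of its base, and this requires roots of self-equivalences.
We construct them in Section~\ref{sec:roots} and apply them in Section~\ref{sec:fibers}.

\subsection{Roots of self-equivalences}\label{sec:roots}

\begin{defn}
An $\Sone$-type $A$ is \define{$k$-stable} if the restriction map $\Gamma A\to\Gamma d_k^*A$ is an equivalence.
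\end{defn}

\begin{lem}\label{lem:stable}
Let $A$ be an $\Sone$-type.
\begin{enumerate}
\item $A$ is $k$-stable if and only if, for every $x:A_\ast$, the map
\[
\nu:(u(x)=x)\to(u^k(x)=x),\qquad \nu(p)\defeq\ap_{u^{k-1}}(p)\cdots\ap_u(p)\cdot p,
\]
is an equivalence.
\item If $A$ is pointed and connected, it is $k$-stable if and only if the \define{norm} $a\mapsto u^{k-1}(a)\cdots u(a)\cdot a$ is a self-equivalence of $\Omega A$.
\item If $A$ is $k$-stable and $C$ is cellular, then $\Hom(C,A)\to\Hom(d_k^*C,d_k^*A)$ is an equivalence.
\end{enumerate}
Moreover, if $B$ is $k$-local and $P:B\to\UU$ is such that $g^*P$ is $k$-stable for every $g:\Sone\to B$, then $\sum_bP(b)$ is $k$-local.
\end{lem}
\begin{proof}
Under \eqref{eq:sections}, restriction is the map of total spaces induced by $\nu$, which gives (1).
For (2), it suffices to test (1) at the base point $x$, where the pointing provides $p_0:u(x)=x$.
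For $a:\Omega A_\ast$ we have $\ap_u(a)\cdot p_0=p_0\cdot u(a)$, and therefore
\[
\nu(p_0\cdot a)=\nu(p_0)\cdot u^{k-1}(a)\cdots u(a)\cdot a.
\]
Part (3) is clear when $C$ is constant, and it is preserved by pushouts and sequential colimits in $C$, so it follows from Corollary~\ref{cor:cells}.
The last statement holds because $\Sone\to\sum_bP(b)$ is equivalent to $\sum_{g:\Sone\to B}\Gamma g^*P$.
\end{proof}

\begin{prop}\label{prop:local}
Let $C$ be a $2$-connected, cellular $W$-type.
Then $C$ is $S$-local if and only if $\Gamma C$ is.
If this holds and $W=\Sone$, then $C$ is $k$-stable for every value $k$ of $S$.
\end{prop}
\begin{proof}
Local types are closed under dependent products, which gives one implication.
Assume that $\Gamma C$ is $S$-local, and let $k$ be a value of $S$.
We may assume that $C$ is pointed, and then $\Omega C$ is cellular by Theorem~\ref{thm:loops}.
The $k$-th power map of $\Omega C$ induces the $k$-th power map of $\Gamma\Omega C\simeq\Omega\Gamma C$.
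It is thus a $\Gamma$-equivalence, and so an equivalence by Lemma~\ref{lem:basic}(2).
Hence $C$ is $S$-local.

If $W=\Sone$, then the norm also induces the $k$-th power map of $\Gamma\Omega C$, by \eqref{eq:u}.
So the norm is an equivalence for the same reason, and Lemma~\ref{lem:stable}(2) applies.
\end{proof}

\begin{prop}\label{prop:roots}
Let $F$ be $3$-connected and $S$-local, and let $k$ be a value of $S$.
Then the $k$-th power map is a self-equivalence of the type of cellular self-equivalences of $F$.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the type of $3$-connected, $S$-local, cellular $\Sone$-types.
The map $d_k^*:\mathcal C\to\mathcal C$ preserves underlying types and raises the monodromy to the $k$-th power.
So it is enough to show that it is an equivalence.

By Proposition~\ref{prop:local} and Lemma~\ref{lem:stable}(3), $d_k^*$ induces an equivalence on the types of maps between elements of $\mathcal C$.
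A map is invertible exactly when it is so on underlying types.
By univalence, $d_k^*$ is an embedding.

To see that it is surjective, let $A:\mathcal C$.
The fibers of $d_k$ are sets with $k$ elements, so $(d_k)_*A$ is $3$-connected.
Thus $C\defeq\cell\big((d_k)_*A\big)$ is $2$-connected, and $\Gamma C\simeq\Gamma A$ is $S$-local.
By Proposition~\ref{prop:local}, $C$ is $k$-stable.
Let $f:d_k^*C\to A$ be adjoint to $\varepsilon$.
The composite
\[
\Gamma C\xrightarrow{\ \sim\ }\Gamma d_k^*C\xrightarrow{\ \Gamma f\ }\Gamma A
\]
is the equivalence $\Gamma\varepsilon$.
So $f$ is a $\Gamma$-equivalence between cellular families, and hence an equivalence.
Therefore $C$ lies in $\mathcal C$ and $d_k^*C=A$.
\end{proof}

A product of cellular elements need not be cellular, so we must check that adjoining roots preserves cellular subgroups.

\begin{lem}\label{lem:joint}
Let $F$ and $k$ be as in Proposition~\ref{prop:roots}.
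If $v$ and $(g_1,\dots,g_m,v^k)$ are cellular in $G_F$, then so is $(g_1,\dots,g_m,v)$.
\end{lem}
\begin{proof}
Let $A$ be the family of $(g_1,\dots,g_m,v)$.
Let $f:W_{m+1}\to W_{m+1}$ be $d_k$ on the last circle and the identity on the others, so that $f^*A$ is cellular.
The family $\cell A$ is $2$-connected, and it is $S$-local by Proposition~\ref{prop:local}, since $\Gamma\cell A\simeq\Gamma A$.
The restrictions of $A$ and $\cell A$ to the last circle are cellular, so they are $k$-stable by the same proposition.
By \eqref{eq:sections} and Lemma~\ref{lem:stable}(1), the maps $\Gamma A\to\Gamma f^*A$ and $\Gamma\cell A\to\Gamma f^*\cell A$ are equivalences.
So $f^*\varepsilon:f^*\cell A\to f^*A$ is a $\Gamma$-equivalence between cellular families, and hence an equivalence.
It has the same underlying map as $\varepsilon$, so $\varepsilon$ is an equivalence.
\end{proof}

\begin{cor}\label{cor:closure}
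Let $F$ be $3$-connected and $S$-local.
Every cellular subgroup $H_0$ of $G_F$ is contained in a cellular subgroup $H$ such that the type $\{v:F=F\mid |v|\in H\}$ has invertible $k$-th power map for every value $k$ of $S$.
\end{cor}
\begin{proof}
Let $H_{j+1}$ be generated by $H_j$ and the cellular elements $v$ such that $v^k\in H_j$ for some value $k$ of $S$.
Suppose that $H_j$ is cellular.
A finite list in $H_{j+1}$ consists of words in a finite list $(h_1,\dots,h_r,v_1,\dots,v_n)$ of these generators, with $h_i\in H_j$ and $v_i^{k_i}\in H_j$.
The list $(h_1,\dots,h_r,v_1^{k_1},\dots,v_n^{k_n})$ is cellular, and $n$ applications of Lemma~\ref{lem:joint} remove the exponents.
So $H_{j+1}$ is cellular, and therefore so is $H\defeq\bigcup_jH_j$.
By Proposition~\ref{prop:roots}, the power maps in the statement are embeddings.
They are surjective because the cellular root of an element of $H_j$ lies in $H_{j+1}$.
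\end{proof}

\subsection{Localization of fibers}\label{sec:fibers}

\begin{lem}\label{lem:Lcell}
If $A$ is a $3$-connected, cellular $W$-type, then so is $L_SA$.
\end{lem}
\begin{proof}
By (L2), $L_SA$ is $3$-connected, so $\cell L_SA$ is $S$-local by Proposition~\ref{prop:local}.
Since $A$ is cellular, $\eta$ lifts to a map $A\to\cell L_SA$.
This extends pointwise to $\sigma:L_SA\to\cell L_SA$.
Then $\varepsilon\sigma\eta=\eta$, so $\varepsilon\sigma=\id$, and $L_SA$ is a retract of a cellular family.
\end{proof}

The \define{monodromy group} of a family $P$ over a pointed type $(B,b_0)$ is the image of $\pi_1(B)$ in $G_{P(b_0)}$.

\begin{thm}\label{thm:fibers}
Let $P$ be a family of $3$-connected types over a pointed, connected type $B$, with total space $E$.
Assume that its monodromy group is cellular.
Then, for every $b:B$, the map from $P(b)$ to the fiber of $L_SE\to L_SB$ over $\eta(b)$ is an $S$-localization.
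\end{thm}
\begin{proof}
Let $F\defeq L_SP(b_0)$.
By Lemma~\ref{lem:Lcell}, the monodromy group $H_0\subseteq G_F$ of $L_S\circ P$ is cellular.
Take $H\supseteq H_0$ as in Corollary~\ref{cor:closure}.
Let $\mathcal B$ be the pointed, connected covering of the component of $F$ in $\UU$ that corresponds to $H$.
Then $\Omega\mathcal B=\{v:F=F\mid|v|\in H\}$, so $\mathcal B$ is $S$-local.
Being connected and locally small, it is equivalent to a type in $\UU$ \citep{Rij}.

Since $H_0\subseteq H$, the map $L_S\circ P:B\to\UU$ lifts to $\mathcal B$, and the lift extends to $L_SB$.
We obtain a family $P':L_SB\to\mathcal B\to\UU$ with $P'\circ\eta=L_S\circ P$.
Let $E'$ be its total space.
It suffices to prove that the resulting map $E\to E'$ over $\eta$ is an $S$-localization.

Let $k$ be a value of $S$ and let $g:\Sone\to L_SB$.
Since $\mathcal B$ is connected and the elements of $H$ are cellular, $g^*P'$ is cellular.
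It is also $3$-connected and $S$-local, so it is $k$-stable by Proposition~\ref{prop:local}.
By the last statement of Lemma~\ref{lem:stable}, $E'$ is $S$-local.

Now let $Z$ be $S$-local, and put $Q(y)\defeq(P'(y)\to Z)$ for $y:L_SB$.
The constant $\Sone$-type $\const Z$ is $k$-stable, and $\Gamma g^*Q=\Hom(g^*P',\const Z)$.
So $g^*Q$ is $k$-stable by Lemma~\ref{lem:stable}(3).
It follows that the total space of $Q$ is $S$-local as well.
Using (L1), we factor precomposition with $E\to E'$ as
\begin{align*}
(E'\to Z)&\simeq\prod_{y:L_SB}\big(P'(y)\to Z\big)
\simeq\prod_{b:B}\big(L_SP(b)\to Z\big)\\
&\simeq\prod_{b:B}\big(P(b)\to Z\big)\simeq(E\to Z).\qedhere
\end{align*}
\end{proof}

\section{Fracture squares}\label{sec:fracture}

We now turn to the main results.
In Section~\ref{sec:engel} we prove the fracture theorem for nilpotent Engel types.
In Section~\ref{sec:whitehead} we show that extending it to all nilpotent types amounts to assuming Whitehead's principle.
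In Section~\ref{sec:cube} we give a counterexample whose Postnikov tower converges.

\subsection{A fracture theorem for Engel types}\label{sec:engel}

\begin{defn}
For $x:X$ and $g:\Omega(X,x)$, let $\delta_g(a)\defeq g^{-1}\cdot a\cdot g\cdot a^{-1}$, and let
\[
\Tel(X,g)\defeq\colim\big(\Omega(X,x)\xrightarrow{\delta_g}\Omega(X,x)\xrightarrow{\delta_g}\cdots\big).
\]
The type $X$ is \define{Engel} if $\Tel(X,g)$ is contractible for all $x$ and $g$.
\end{defn}

For $X=K(G,1)$, this says that $G$ is an Engel group.
If we regard $g$ as a map $\Sone\to X$, it points the constant family $\const X$.
We denote this pointed $\Sone$-type by $X_g$.
The underlying type of $\Tel(X_g)$ is $\Tel(X,g)$.

\begin{lem}\label{lem:infconn}
If $X$ is nilpotent, then every $\Tel(X,g)$ is $\infty$-connected.
\end{lem}
\begin{proof}
For $n\geq0$, $\pi_n\Tel(X,g)$ is the colimit of $\pi_{n+1}(X)$ along the map induced by $\delta_g$.
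This is a commutator with $g$ if $n=0$, and the action of $g-1$ if $n\geq1$.
By nilpotency, some iterate of it is trivial.
\end{proof}

\begin{eg}\label{eg:engel}
Let $X$ be nilpotent.
Suppose that, for each $g$, there merely exist $j$ and $n$ such that the $n$-th iterate of $\Omega^j\delta_g$ is null-homotopic.
Then $\Omega^j\Tel(X,g)$ is contractible, so $\Tel(X,g)$ is both truncated and $\infty$-connected.
Thus $X$ is Engel.
This applies in the following cases.
\begin{enumerate}
\item $X$ is simply connected, since then $g$ is merely equal to $\refl$.
\item $X$ is truncated and nilpotent, since then $\Omega^{j+1}X$ is contractible for large $j$.
\item $X$ is a connected H-space, since then $\Omega X$ is homotopy commutative.
\item $X$ is the mapping torus of $(a,b)\mapsto(a\cdot b,b)$ on $Y\times Y$, where $Y$ is a simply connected loop space. Here the square of $\Omega\delta_g$ is null-homotopic, while $\pi_1(X)=\Z$ in general acts nontrivially.
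\end{enumerate}
\end{eg}

By (1) and (2), the next theorem contains both cases of Theorem~\ref{thm:known}.

\begin{thm}\label{thm:fracture}
Let $X$ be a nilpotent Engel type or, more generally, an Engel type such that $\trunc3X$ is nilpotent.
Then the fracture square of $X$ is a pullback.
\end{thm}
\begin{proof}
We may assume that $X$ is pointed.
Let $B\defeq\trunc3X$, and let $P$ be the family of fibers of $X\to B$, which are $3$-connected.

Every element of $\pi_1(B)$ is merely represented by $|g|$ for a loop $g$ in $X$.
There is a fiber sequence of pointed $\Sone$-types
\[
|g|^*P\to X_g\to B_{|g|}.
\]
Both $X$ and $B$ are Engel, the latter by Example~\ref{eg:engel}(2).
So $\Tel(|g|^*P)$ is contractible by \eqref{eq:tel}, and $|g|^*P$ is cellular by Proposition~\ref{prop:criterion}.
Thus all elements of the monodromy group of $P$ are cellular.
This group is a quotient of $\pi_1(B)$, so it is nilpotent.
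By Proposition~\ref{prop:nilpotent}, it is a cellular subgroup.

Consider the map from the fracture square of $X$ to that of $B$.
By Theorem~\ref{thm:fibers}, applied to $R$, $S$ and $T$, its square of fibers at $b:B$ is the fracture square of $P(b)$.
The fracture squares of $B$ and $P(b)$ are pullbacks, by Theorem~\ref{thm:known}.
Hence the comparison map $X\to L_RX\times_{L_TX}L_SX$ lies over an equivalence $B\to L_RB\times_{L_TB}L_SB$, and is an equivalence on each fiber.
It is therefore an equivalence.
\end{proof}

\subsection{Fracture squares and Whitehead's principle}\label{sec:whitehead}

For the rest of the paper we assume that $R$ takes a value $p\geq2$ and that $S$ takes a value $q\geq2$.
Since $p$ and $q$ are coprime,
\[
\varphi(t)\defeq\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}
\]
is a product of cyclotomic polynomials.
It is monic of degree $d=(p-1)(q-1)>0$, and $\varphi(0)=1$.
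For instance, $\varphi(t)=t^2-t+1$ when $p=2$ and $q=3$.
Writing $N_k(t)\defeq1+t+\dots+t^{k-1}$, we have
\begin{equation}\label{eq:divides}
N_p(t^q)=\varphi(t)N_p(t),\qquad N_q(t^p)=\varphi(t)N_q(t).
\end{equation}

\begin{lem}[cf.~\citealp{CP}]\label{lem:norm}
Let $Z$ be a pointed type that is $p$-local or $q$-local, and let $g:\pi_1(Z)$.
Then $\varphi(g)$ acts bijectively on $\pi_n(Z)$ for all $n\geq2$.
\end{lem}
\begin{proof}
Suppose that $Z$ is $k$-local, and let $h$ be a loop.
The $k$-th power map of $\Omega Z$ induces an isomorphism $\pi_{n-1}(\Omega Z,h)\to\pi_{n-1}(\Omega Z,h^k)$.
By the identity
\[
(ah)^k=a\cdot(hah^{-1})\cdots(h^{k-1}ah^{1-k})\cdot h^k,
\]
translation identifies this isomorphism with the sum of the actions of $1,h,\dots,h^{k-1}$ by conjugation.
As $h$ is arbitrary, $N_k(h)$ acts bijectively on $\pi_n(Z)$ for every $h:\pi_1(Z)$.
Now take $(k,h)$ to be $(p,g^q)$ or $(q,g^p)$, and use \eqref{eq:divides}.
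\end{proof}

\begin{prop}\label{prop:obstruction}
Let $X$ be a pointed type whose fracture square is a pullback, and let $g:\pi_1(X)$.
For every type $K$, the element $\varphi(g)$ acts bijectively on $\pi_2(X^K)$, where $X^K\defeq(K\to X)$ is pointed by the constant map.
\end{prop}
\begin{proof}
Exponentiation preserves pullbacks and local types.
So $X^K$ is a pullback $Z_R\times_{Z_T}Z_S$ of types that are each $p$-local or $q$-local.
The Mayer--Vietoris sequence
\[
\pi_3(Z_R)\oplus\pi_3(Z_S)\to\pi_3(Z_T)\to\pi_2(X^K)\to\pi_2(Z_R)\oplus\pi_2(Z_S)\to\pi_2(Z_T)
\]
is natural in the base point of $X^K$, so it commutes with the action of $g$.
The result follows from Lemma~\ref{lem:norm} and the five lemma.
\end{proof}

\begin{thm}\label{thm:whitehead}
For fixed $R$ and $S$ as above, the following are equivalent.
\begin{enumerate}
\item Whitehead's principle holds.
\item Every nilpotent type is Engel.
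\item The fracture square of every nilpotent type is a pullback.
\item The fracture square of every pointed, connected type $X$ with $\pi_1(X)\cong\Z$ and $\pi_n(X)=0$ for $n\geq2$ is a pullback.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:infconn} shows that (1) implies (2), and Theorem~\ref{thm:fracture} shows that (2) implies (3).
The types in (4) are nilpotent, so (3) implies (4).

Assume (4), and let $Y$ be $\infty$-connected.
To show that $Y$ is contractible, we may assume that it is pointed.
Write $\varphi(t)=t^d+c_{d-1}t^{d-1}+\dots+c_0$, and define a pointed self-map of $A\defeq(\Omega Y)^d$ by
\[
\tau(a_0,\dots,a_{d-1})\defeq\big(a_1,\dots,a_{d-1},\;a_0^{-c_0}\cdots a_{d-1}^{-c_{d-1}}\big).
\]
It is an equivalence because $c_0=1$.
Let $X$ be the total space of the pointed $\Sone$-type determined by $(A,\tau)$, and let $g$ be the image of the generating loop under the section $\Sone\to X$.
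Since $A$ is $\infty$-connected, $X$ is as in (4).

For any type $K$, the type $K\to\Sone$ is $1$-truncated, so
\[
\pi_2(X^K)\cong\pi_2(A^K)\cong\big(\trunc0{K\to\Omega^3Y}\big)^d.
\]
The loop $g$ acts on this group through $\tau$, that is, by the companion matrix of $\varphi$.
So $\varphi(g)$ acts as zero.
By Proposition~\ref{prop:obstruction}, it also acts bijectively, and the group is trivial.
Taking $K\defeq\Omega^3Y$, we see that the identity of $\Omega^3Y$ is merely null-homotopic.
So $\Omega^3Y$ is contractible.
Thus $Y$ is $2$-truncated as well as $\infty$-connected, and hence contractible.
\end{proof}

Whitehead's principle holds in spaces and fails in sheaves on the Hilbert cube \citep[Section~6.5.4]{HTT}.
Under the interpretation of type theory in $\infty$-toposes \citep{Shu}, the fracture theorem for all nilpotent types is therefore neither provable nor refutable.

\subsection{A counterexample with convergent Postnikov tower}\label{sec:cube}

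The counterexamples just constructed have the same Postnikov tower as the circle.
One might hope that fracture holds for nilpotent types that are the limit of their Postnikov tower.
We show that it does not.

In this subsection we argue classically in the $\infty$-topos of sheaves on the Hilbert cube $\HH=[0,1]^{\N}$, writing $Z(O)$ for the sections of $Z$ over an open set $O$.
As $\HH$ is compact Hausdorff, global sections commute with filtered colimits \citep[Sections~7.3.1 and~7.3.4]{HTT}.

\begin{thm}\label{thm:cube}
In sheaves on $\HH$ there is a pointed, nilpotent object $X$ such that $X\simeq\lim_n\trunc nX$ and the fracture square of $X$ is not a pullback.
\end{thm}
\begin{proof}
\emph{The object.}
Let $\Lambda=\Q[t,t^{-1}]$.
For $n\geq1$, let $O_n\subseteq\HH$ be the open set on which the first $n$ coordinates lie in $(0,1)$.
Let $F_n$ be the extension by zero of the constant sheaf $\Lambda/(t-1)^n$ on $O_n$.
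Consider the sheaves of $\Lambda$-module spectra
\[
M_n=\Sigma^{n+3}F_n,\qquad M=\prod_{n\geq1}M_n,
\]
and let $X$ be the homotopy quotient of $\Omega^\infty M$ by the action of $\Z$ through $t$.

Call $O=J_1\times\dots\times J_r\times[0,1]\times[0,1]\times\cdots$ an \emph{$r$-box} if each $J_i$ is a proper, relatively open subinterval of $[0,1]$.
Then
\[
H^*(O;F_n)=H^*\big(O,\,O\setminus O_n;\,\Lambda/(t-1)^n\big).
\]
Up to a contractible factor, this pair is the product of the pairs $(J_i,J_i\cap\{0,1\})$ for $i\leq n$, where $J_i=[0,1]$ for $i>r$.
The cohomology of the $i$-th pair is concentrated in degree $0$ if $i\leq r$, and it is free of rank one in degree $1$ if $i>r$.
By the K\"unneth formula, $M_n(O)$ has homotopy only in degree $\min(n,r)+3$.

For each $j$, the $r$-boxes with $r>j$ form a basis.
So the homotopy sheaves of $\prod_{n>j}M_n$ vanish in degrees at most $j+3$, and the $(j+3)$-truncation of $M$ is $M_1\times\dots\times M_j$.
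It follows that $X$ is the limit of its Postnikov tower.
Its nonzero homotopy sheaves are $\pi_1X=\Z$ and $\pi_{n+3}X=F_n$, and $(t-1)^n$ annihilates $F_n$.
So $X$ is nilpotent.
Taking $r=0$ in the computation above, we see that $M(\HH)$ is concentrated in degree $3$, and
\[
\pi_2\big(X(\HH)\big)=0,\qquad \pi_3\big(X(\HH)\big)=\Pi,\quad\text{where }\Pi=\prod_{n\geq1}\Lambda/(t-1)^n.
\]
The element $e=(1,1,\dots)$ has zero annihilator in $\Lambda$.
So it is nonzero in the vector space $E=\Pi\otimes_\Lambda\Q(t)$.

\emph{A square of local objects.}
For $U\in\{R,S,T\}$, let $G_U\subseteq\Q$ be the additive group of the ring obtained from $\Z$ by inverting the values of $U$.
Write its elements as powers $t^c$, and let $K_U=\Q(t)\otimes_\Lambda\Q[G_U]$.
This is a domain that is algebraic over $\Q(t)$, and hence a field.
The elements $t^c$ with $c\in G_U\cap[0,1)$ form a basis of it over $\Q(t)$.
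Let $Z_U$ be the homotopy quotient of $\Omega^\infty(M\otimes_\Lambda K_U)$ by $G_U$.

The object $Z_U$ fibers over the $U$-local object $K(G_U,1)$ with connected fiber.
The norm of a loop $t^c$ acts on the loop space of the fiber as $N_k(t^c)$, which is a nonzero element of $K_U$.
So $Z_U$ is $U$-local by Lemma~\ref{lem:stable}.
The ring inclusions give a commutative square with corners $X$, $Z_R$, $Z_S$ and $Z_T$.
By the universal property of localization, the fracture square of $X$ maps to it.

Being flat, $K_U$ is a filtered colimit of finite free $\Lambda$-modules, so $(M\otimes_\Lambda K_U)(\HH)\simeq M(\HH)\otimes_\Lambda K_U$.
Therefore
\[
\pi_1\big(Z_U(\HH)\big)=G_U,\qquad \pi_3\big(Z_U(\HH)\big)=\bigoplus_{c\in G_U\cap[0,1)}E\,t^c,
\]
where the first group acts on the second by multiplication.

\emph{The contradiction.}
Suppose that the fracture square of $X$ is a pullback.
Since $\pi_2(X(\HH))=0$, the Mayer--Vietoris sequence shows that
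\[
\pi_3\big((L_RX)(\HH)\big)\oplus\pi_3\big((L_SX)(\HH)\big)\to\pi_3\big((L_TX)(\HH)\big)
\]
is surjective.
So the image of $\pi_3((L_TX)(\HH))$ in $\pi_3(Z_T(\HH))$ lies in the sum of the summands $E\,t^c$ with $c\in G_R\cup G_S$.

On the other hand, the space $(L_TX)(\HH)$ is $T$-local.
Its fundamental group therefore contains a $pq$-th root $h$ of the image of the generator of $\pi_1X$, and $h$ maps to $t^{1/pq}$ in $G_T$.
Acting by $h$ on the image of $e$, we get an element of $\pi_3((L_TX)(\HH))$ that maps to $e\,t^{1/pq}\neq0$.
But $1/pq$ lies in neither $G_R$ nor $G_S$, by coprimality.
This is a contradiction.
\end{proof}

\section{Conclusions}

The truncation hypothesis in the fracture theorem for nilpotent types can be removed exactly when Whitehead's principle holds, and convergence of the Postnikov tower is not a substitute for it.
What can replace it is the Engel condition, which imposes on the loop space itself a property that nilpotency gives only on homotopy groups.
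With that condition, the two known constructive fracture theorems and the classical one become cases of a single statement.

Theorem~\ref{thm:whitehead} shows that the Engel condition holds for all nilpotent types if and only if fracture does.
We have not shown that it is necessary for an individual type, and we do not give an exact criterion for a single fracture square to be a pullback.

\end{document}
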